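\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\def\ls{\lesssim}
\def\dt{\partial_t}
\def\ep{\varepsilon}
\def\rb{\bar\rho}
\def\T{\mathrm T^2}
\def\cW{\mathcal W}
\def\cU{\mathcal U}
\def\cG{\mathcal G}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\cK{\mathcal K}
\def\cC{\mathcal C}
\def\cQ{\mathcal Q}
\def\cY{\mathcal Y}
\def\cZ{\mathcal Z}
\def\cL{\mathcal L}
\def\sN{\mathscr N}
\def\sZ{\mathsf Z}
\def\fa{\mathfrak a}
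\def\fb{\mathfrak b}
\def\bA{\mathbb A}
\def\bS{\mathbb S}
\def\Et{\tilde E}

\title[Surface-internal waves at critical surface tension]{The compressible viscous surface-internal wave problem: stability at and above the critical surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two horizontally periodic layers of viscous barotropic fluid under gravity, with a free top and a free interface. Jang, Tice and Wang identified a critical interfacial surface tension $\sigma_c$ for the flat equilibrium and left the critical case open. We first prove stability for all non-negative surface tensions with the interfacial one above $\sigma_c$. The data may have regularity arbitrarily close to the scale-invariant one, and we obtain the optimal algebraic decay rate. We then treat the critical case. If $\sigma_c>0$, the sign of an explicit constant decides stability. Both signs occur for polytropic gases, and in the stable case the interface decays at the sharp rate $t^{-1/2}$. If $\sigma_c=0$ and the pressure laws are analytic, then in sufficiently regular norms the equilibrium is stable exactly when the two laws coincide; it can be unstable while strictly minimizing the energy. For analytic pressure laws this gives a necessary and sufficient stability criterion for all values of the parameters.
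\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation in Eulerian coordinates}

Let $\T=\mathbb R^2/(2\pi L_1\mathbb Z\times 2\pi L_2\mathbb Z)$, with the axes labeled so that $L:=L_1\ge L_2$, and let $b,\ell>0$. A pair $\eta=(\eta_+,\eta_-)$ of functions on $\T$ determines the layers
\[
\Omega_+(\eta)=\{\eta_-<y_3<\ell+\eta_+\},\qquad \Omega_-(\eta)=\{-b<y_3<\eta_-\}
\]
in $\T\times\mathbb R$. Their upper boundaries are $\Gamma_\pm$, with upward unit normals $\mathbf n$ and curvatures $\mathcal H_\pm=\dv_*(\nabla_*\eta_\pm/\sqrt{1+|\nabla_*\eta_\pm|^2})$. A star marks a horizontal operator. Each layer holds a fluid with a smooth pressure law $P_\pm>0$, $P_\pm'>0$, and viscous stress
\[
\bS_\pm(u)=\mu_\pm(\nabla u+\nabla u^T-\tfrac23\dv u\,I)+\mu_\pm'\dv u\,I,\qquad \mu_\pm>0,\quad\mu_\pm'\ge0 .
\]
We drop the subscript $\pm$ in formulas valid for both fluids, and write $\jump f=f_+-f_-$ on the interface. The density, velocity and surfaces satisfy
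\begin{equation}\label{ns}
\begin{cases}
\dt\tilde\rho+\dv(\tilde\rho\tilde u)=0&\text{in }\Omega_\pm(\eta),\\
\tilde\rho(\dt\tilde u+\tilde u\cdot\nabla\tilde u)+\nabla P(\tilde\rho)-\dv\bS(\tilde u)=-g\tilde\rho e_3&\text{in }\Omega_\pm(\eta),\\
\dt\eta=\tilde u\cdot(-\nabla_*\eta,1)&\text{on }\Gamma_\pm,\\
(P(\tilde\rho)I-\bS(\tilde u))\mathbf n=(p_{atm}-\sigma_+\mathcal H_+)\mathbf n&\text{on }\Gamma_+,\\
\jump{P(\tilde\rho)I-\bS(\tilde u)}\mathbf n=\sigma_-\mathcal H_-\mathbf n,\quad\jump{\tilde u}=0&\text{on }\Gamma_-,\\
\tilde u=0&\text{on }\Sigma_b=\{y_3=-b\}.
\end{cases}
\end{equation}
Here $g,p_{atm}>0$, and $\sigma_\pm\ge0$ are the surface tensions.

\subsection{Equilibria}

We fix an equilibrium $(\rb(y_3),0,0)$ with $\rb_\pm>0$. Writing $\bar P_\pm=P_\pm(\rb_\pm)$, this means
\[
\bar P_\pm'=-g\rb_\pm,\qquad \bar P_+(\ell)=p_{atm},\qquad \bar P_+(0)=\bar P_-(0).
\]
The conditions for its existence are listed in \cite{JTW1}. The ODE extends $\rb_\pm$ slightly beyond the layers $\Omega_\pm=\Omega_\pm(0)$. We set $M_\pm=\int_{\Omega_\pm}\rb$, $\rho^\pm=\rb_\pm(0)$, $\rho_1=\rb_+(\ell)$, $\rho_b=\rb_-(-b)$, and
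\begin{equation}\label{jumps}
j_n=\rb_+^{(n)}(0)-\rb_-^{(n)}(0),\qquad j_*=\frac{\rb_+'(0)^2}{\rho^+}-\frac{\rb_-'(0)^2}{\rho^-},\qquad \sigma_c=gj_0L^2 .
\end{equation}
Thus $j_0=\jump\rb$, and $\sigma_c<0$ when the lower fluid is the heavier one.

\subsection{History and known results}

For incompressible fluids, Guo and Tice \cite{GT1} proved almost exponential decay for one periodic layer without surface tension, and Wang, Tice and Kim \cite{WTK} treated two layers. Wilke \cite{Wi} found the critical surface tension in a cylinder and showed that unstable equilibria bifurcate from it subcritically.

For compressible fluids, $\sigma_c$ appears in the linear analysis of Guo and Tice \cite{GT2}. The nonlinear theory of \eqref{ns} is due to Jang, Tice and Wang \cite{JTW1,JTW2,JTW3}. The main theorem of \cite{JTW1} gives global existence and decay in three cases:
\[
j_0<0,\ \sigma_\pm=0;\qquad j_0<0,\ \sigma_\pm>0;\qquad j_0>0,\ \sigma_+>0,\ \sigma_->\sigma_c .
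\]
The case $j_0=0$, $\sigma_\pm>0$ is also listed there as stable. The data are small in $H^{4N}\times H^{4N}\times H^{4N+1/2}$, $N\ge3$, and obey $2N$ systems of compatibility conditions. Instability for $\sigma_-<\sigma_c$ is proved in \cite{JTW2}, where the case $\sigma_-=\sigma_c$ is stated to be open. We know of no later result on that case.

Later work covers instability in a horizontally infinite slab \cite{JJJ} and global existence for one infinite compressible layer without surface tension \cite{GZ,SW}. For one incompressible layer, Gui \cite{Gui} and Gui and Li \cite{GL} used Lagrangian coordinates to lower the regularity and remove the nonlinear compatibility conditions. Estimates that are $L^1$ in time with values in Besov spaces were developed for incompressible free boundary problems in \cite{DHMT,OS,ShW}, and for compressible flow in fixed domains in \cite{D,KS}.

\section{Reformulation and main results}

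\subsection{Reformulation in Lagrangian coordinates}

Fix $s\in(\frac12,\frac32)$ with $s\ne1$. We write $B^r$ for the Besov space $B^r_{2,1}$ and $\norm\cdot_r$ for its norm, taken separately on the two layers or the two surfaces. A \emph{state} is a triple $(\tilde\rho,\tilde u,\eta)$ with
\[
\int_{\Omega_\pm(\eta)}\tilde\rho=M_\pm,\qquad \jump{\tilde u}=0,\qquad \tilde u|_{\Sigma_b}=0 .
\]
The mass condition is the one imposed in \cite{JTW1}. The distance of a state from the equilibrium is
\[
d_s=\norm{\tilde u}_s+\norm{\tilde\rho-\rb(y_3)}_{s+1}+\norm\eta_{s+3/2}.
\]

Let $\Omega=\T\times(-b,\ell)$, $\Sigma_+=\{x_3=\ell\}$, $\Sigma_-=\{x_3=0\}$, $\Sigma=\Sigma_+\cup\Sigma_-$. Let $V$ and $V_r$ be the spaces of vector fields in $H^1$ and $B^r$, respectively, that do not jump across $\Sigma_-$ and vanish on $\Sigma_b$. For small $\xi\in V_{s+2}$ put $X=\mathrm{id}+\xi$, $J=\det\nabla X$, and $\mathcal N=\partial_1X\times\partial_2X$ on $\Sigma$. A pair $(\xi,u)\in V_{s+2}\times V_s$ \emph{labels} the state given by
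\[
\Omega_\pm(\eta)=X(\Omega_\pm),\qquad \tilde\rho\circ X=\rb/J,\qquad \tilde u\circ X=u .
\]
Every state with small $d_s$ has a labeling of comparable size (Lemma \ref{label}).

Define $R_\pm$ by $zR'(z)-R(z)=P(z)$ and $R_\pm'(\rho^\pm)=0$, so that $R'(\rb(z))=-gz$. The potential energy is
\[
\cW(\xi)=\int_\Omega\big(JR(\rb/J)+g\rb X_3+p_{atm}J\big)+\int_\Sigma\sigma|\mathcal N|-\text{const},\qquad \cW(0)=0 .
\]
It depends only on the state. Let $\nabla_X$, $\dv_X$, $\bS_X$ be the Eulerian operators pulled back by $X$, and set $\fa_\xi(u,w)=\int_\Omega J\,\bS_X(u):\nabla_Xw$. Then \eqref{ns} becomes
\begin{equation}\label{weak}
\dt\xi=u,\qquad \int_\Omega\rb\,\dt u\cdot w+\fa_\xi(u,w)+\cW'(\xi)w=0\quad\text{for all }w\in V .
\end{equation}
A \emph{Lagrangian solution} on $[0,T]$ is a solution of \eqref{weak} for which $\norm\xi_{s+2}+\norm u_s$ stays below a small fixed constant and
\[
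u\in L^1(0,T;V_{s+2})\cap W^{1,1}(0,T;V_s),\qquad \sigma\mathcal H\circ X\in L^1(0,T;B^{s+1/2}).
\]
It satisfies \eqref{ns} almost everywhere. A \emph{solution} is a family of states that is labeled, locally in time, by Lagrangian solutions.

\subsection{Local well-posedness}

\begin{theorem}\label{lwp}
Let $\sigma_\pm\ge0$. There are $\delta_0,T_0>0$ such that each state with $d_s\le\delta_0$ is the initial value of a unique solution on $[0,T_0]$, and $d_s(t)\ls d_s(0)$ there.
\end{theorem}

\subsection{Main results}

The equilibrium is \emph{stable} if for every $\ep>0$ all solutions with $d_s(0)$ small enough are global and satisfy $\sup_td_s(t)\le\ep$. It is \emph{unstable} if, for some $\ep_0>0$, there are solutions with $d_s(0)$ arbitrarily small that reach $d_s(T)\ge\ep_0$ at a finite time $T$. We measure decay with
\[
\mathcal E=\norm{\tilde u}_{L^2}^2+\norm{\tilde\rho-\rb}_{L^2}^2+\norm\eta_\sigma^2,\qquad \norm\eta_\sigma^2=\sum_\pm\big(\norm{\eta_\pm}_{L^2}^2+\sigma_\pm\norm{\nabla_*\eta_\pm}_{L^2}^2\big).
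\]

\begin{theorem}\label{above}
Let $\sigma_\pm\ge0$ and $\sigma_->\sigma_c$, and put $\underline\sigma=\min\{\sigma_+,\sigma_-\}$. If $d_s(0)$ is small, then the solution is global, $d_s(t)\ls d_s(0)$, and $d_s(t)\to0$. If $m\ge0$ is an integer and $d_{s+m}(0)$ is small, then
\begin{equation}\label{decay}
\mathcal E(t)\le C\,d_{s+m}(0)^2\,(1+t)^{-2(s+m)-3}\,e^{-\sqrt{\underline\sigma}\,t/C}.
\end{equation}
All constants are uniform on compact subsets of $\{\sigma_\pm\ge0,\ \sigma_->\sigma_c\}$. If $\underline\sigma=0$, then \eqref{decay} fails with any faster power of $1+t$.
\end{theorem}

When $\sigma_-=\sigma_c>0$ we define
\begin{equation}\label{Lambda}
\Lambda_1=2j_*-j_2-\frac{j_1^2}{3j_0}-\frac{3j_0}{L^2},\qquad
\Lambda_2=4j_*-3j_2-\frac{13j_1^2}{3j_0}-\frac{5j_0}{L^2},
\end{equation}
and we set $\Lambda=\Lambda_1$ if $L_1\neq L_2$ and $\Lambda=\min\{\Lambda_1,\Lambda_2\}$ if $L_1=L_2$.

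\begin{theorem}\label{critical}
Let $\sigma_+\ge0$ and $\sigma_-=\sigma_c>0$.
\begin{enumerate}
\item If $\Lambda>0$, the equilibrium is stable. Small solutions satisfy $d_s(t)\ls d_s(0)^{1/2}$, $d_s(t)\to0$, and $\mathcal E(t)\ls(1+t)^{-1}$. There are arbitrarily small data for which $\norm{\eta_-(t)}_{L^2}\asymp t^{-1/2}$ for all large $t$.
\item If $\Lambda<0$, the equilibrium is unstable.
\item Let $P_\pm$ be real analytic, with $\Lambda$ arbitrary. If $\cW\ge0$ near the equilibrium, then it is stable and every small solution converges to a steady state. Otherwise it is unstable.
\end{enumerate}
In the unstable cases it is $\norm{\eta_-}_{L^2}$ that reaches a fixed size.
\end{theorem}

The remaining critical case is $\sigma_-=0=j_0$. We call it \emph{matched} if $P_+=P_-$ near $\rho^+=\rho^-$. The viscosities may still differ.

\begin{theorem}\label{zero}
Let $\sigma_+\ge0$ and $\sigma_-=\sigma_c=0$.
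\begin{enumerate}
\item In the matched case the equilibrium is stable. Small solutions converge to steady states, whose interfaces need not be flat. The bound \eqref{decay} holds with $\underline\sigma=\sigma_+$ and with $\eta_-$ omitted from $\mathcal E$.
\item Suppose that $j_n$ is the first non-zero term of $j_0,j_1,j_2,\dots$. If $n$ is odd or $j_n>0$, the equilibrium is unstable.
\item If instead $n$ is even and $j_n<0$, the equilibrium is a strict local minimizer of $\cW$ among states at rest. Nevertheless it is unstable if $s>1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{class}
Let $P_\pm$ be real analytic, $1<s<\frac32$, and $\sigma_\pm\ge0$. Then stability is decided by the following table.
\[
\begin{array}{|c|l|}\hline
\sigma_->\sigma_c&\textnormal{stable}\\\hline
\sigma_-=\sigma_c>0&\textnormal{stable if }\cW\textnormal{ has a local minimum at the equilibrium, else unstable}\\\hline
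\sigma_-=\sigma_c=0&\textnormal{stable if }P_+\equiv P_-\textnormal{, else unstable}\\\hline
\sigma_-<\sigma_c&\textnormal{unstable}\\\hline
\end{array}
\]
\end{corollary}

The last row is due to \cite{JTW2}. Our arguments reprove it in the present class of solutions, for all smooth pressure laws.

\begin{remark}
Theorem \ref{above} contains the three parameter ranges of \cite{JTW1}, and also the cases excluded there in which exactly one surface tension vanishes. It applies to $(\tilde\rho-\rb,\tilde u,\eta)$ small in $H^{3/2+\ep}\times H^{1/2+\ep}\times H^{2+\ep}$, with no condition on the initial stress. The value $\ep=0$ would be scale invariant. For the data of \cite{JTW1} we may take $m=4N-2$ and $s$ close to $1$ from below. Interpolating \eqref{decay} with the bound on $\norm\eta_{s+m+3/2}$ from the proof gives $\norm\eta_{H^{2N+4}}^2\ls t^{-(4N-7)+\ep}$, in place of $t^{-(4N-8)}$. The exponential rate $\sqrt{\underline\sigma}$ replaces $\underline\sigma$. We do not rederive the bounds of \cite{JTW1} on high vertical and temporal derivatives.
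\end{remark}

\begin{remark}
Let $P_\pm(z)=K_\pm z^\gamma$ with $\gamma\ge1$ and $K_+<K_-$. Put $\alpha=g/(\gamma\bar P_+(0))$, $p=(\rho^++\rho^-)^2$ and $q=p-\rho^+\rho^-$, so that $q<p\le4q/3$. At the interface $\rb'=-\alpha\rb^2$ and $\rb''=(2-\gamma)\alpha^2\rb^3$. Hence
\[
\frac{\Lambda_1}{j_0}=\alpha^2\Big(\gamma q-\frac p3\Big)-\frac3{L^2},\qquad
\frac{\Lambda_2}{j_0}=\alpha^2\Big((3\gamma-2)q-\frac{13p}3\Big)-\frac5{L^2}.
\]
At critical tension a non-square cell is therefore stable for large $L$ and unstable for small $L$. A square cell is unstable for every $L$ if $\gamma\le19/9$. The stabilizing terms vanish in the incompressible limit $\alpha\to0$.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{zero}(3) holds for $s<1$. For non-analytic pressure laws we also leave open the critical cases with $\Lambda=0$, and the unmatched ones in which every $j_n$ vanishes.
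\end{remark}

\subsection{Strategy and plan of the paper}

At the critical tension the quadratic energy degenerates, and the decay is too slow for the two-tier scheme of \cite{GT1,JTW1}. We use no decay rate to close the estimates.

\textbf{Estimates in $L^1$ in time:} We bound the full norm of the solution by the data and $\int\sqrt\cD\,dt$, where $\cD$ is a dissipation of the lowest order. An effective velocity in the spirit of Haspot \cite{Ha} absorbs the nonlinear boundary conditions. What remains is a relaxation system for the pressure and the two surface forces, which has at most three time scales at each horizontal frequency. Vertical regularity comes from the effective viscous flux, as in Hoff \cite{Ho}.

\textbf{Gradient inequalities:} We bound $\int\sqrt\cD\,dt$ by a power of the energy. This is the method of \L ojasiewicz and Simon \cite{Lo,Si}, with a modified energy as in Haraux and Jendoubi \cite{HJ}. For analytic gradient systems in finite dimensions, the equivalence of stability and minimality is in \cite{AK}.

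\textbf{Growth of high norms:} For Theorem \ref{zero}(3) we show that stability would produce a bounded solution of $\partial_\tau\zeta=-|D|^{-1}\zeta^{n+1}$ as a high-frequency limit. Odd solutions of this equation dissipate, but they conserve a second-order derivative at the origin. Kiselev and Yao \cite{KY} use a similar conflict between dissipation and symmetry for the porous media equation.

Section \ref{prelim} gives the perturbed formulation and the energy evolution. Section \ref{apriori} proves the $L^1$ estimates and Theorem \ref{lwp}. Section \ref{statics} analyzes the potential energy. Section \ref{proofs} proves the main results. Appendix \ref{tools} collects analytic tools.

\subsection{Definitions and terminology}

We write $A\ls B$ for $A\le CB$, where $C$ is independent of time and of the solution, and $A\asymp B$ for $A\ls B\ls A$. When $\sigma_->\sigma_c$ the constants have the uniformity stated in Theorem \ref{above}. The mean over $\T$ is $\av\cdot$. We call the interface \emph{active} if $\sigma_->0$ or $j_0<0$, and \emph{inert} otherwise. All states are assumed close to the equilibrium. The product rules of Appendix \ref{tools} are used without comment.

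\section{Preliminaries}\label{prelim}

\subsection{Perturbed formulation around the steady state}

For small $c=(c_+,c_-)\in\mathbb R^2$ let $\rho_c=\rb_\pm(y_3-c_\pm)$ and $P_c=\bar P_\pm(y_3-c_\pm)$. Set
\[
\cG(\eta,c)=\sum_\pm\Big(gc_\pm M_\pm-\int_{\Omega_\pm(\eta)}P_c+\sigma_\pm\int_{\T}\sqrt{1+|\nabla_*\eta_\pm|^2}\Big)+p_{atm}\int_{\T}\eta_+-\text{const},
\]
normalized by $\cG(0,0)=0$. Since $R'(\rho_c)=g(c-y_3)$, every state satisfies
\begin{equation}\label{split}
\cW=\cG(\eta,c)+\int\big(R(\tilde\rho)-R(\rho_c)-R'(\rho_c)(\tilde\rho-\rho_c)\big)\,dy .
\end{equation}
We have $\partial_{c_\pm}\cG=g(M_\pm-\int_{\Omega_\pm(\eta)}\rho_c)$, and $\cG$ is uniformly concave in $c$ because $\rb'<0$. From now on $c=c(\eta)$ is the maximizer, for which $\rho_c$ has the masses $M_\pm$, and
\[
\cU(\eta)=\cG(\eta,c(\eta)).
\]
Note that $|c|\ls\norm\eta_{L^2}$. The $L^2$ gradient $\cU'(\eta)$ has the components
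\begin{equation}\label{psi}
\begin{split}
\tilde\psi_+&=p_{atm}-\bar P_+(\ell+\eta_+-c_+)-\sigma_+\mathcal H_+,\\
\tilde\psi_-&=\bar P_+(\eta_--c_+)-\bar P_-(\eta_--c_-)-\sigma_-\mathcal H_- .
\end{split}
\end{equation}
In the matched case we maximize over $c_+=c_-$ instead. Then $\rho_c$ has the correct total mass, $\tilde\psi_-\equiv0$, and $c$ and $\cU$ depend only on $\eta_+$.

Define $\pi=(P(\tilde\rho)-P_c)\circ X$, $\psi=\tilde\psi\circ X$, and $Z=(\pi,\psi_+,\psi_-)$. These are functions of $\xi$, and we write $Z=\sZ(\xi)$. By \eqref{split},
\begin{equation}\label{WU}
\cW-\cU(\eta)\asymp\norm\pi_{L^2}^2 .
\end{equation}
We also put $f(\xi)=gJ\,((\tilde\rho-\rho_c)\circ X)\,e_3=\vartheta\pi e_3$. Here $\vartheta\in B^{s+1}$ depends smoothly on $\xi$ and equals $g/P'(\rb)=-\rb'/\rb$ at $\xi=0$. The integral of $\vartheta\pi$ vanishes on each layer (on $\Omega$ in the matched case). Integrating by parts with $\nabla P_c=-g\rho_ce_3$ gives
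\begin{equation}\label{force}
\cW'(\xi)w=\fb_\xi(Z,w)+\int_\Omega f(\xi)\cdot w,\qquad \fb_\xi(Z,w)=-\int_\Omega J\pi\dv_Xw+\int_\Sigma\psi\,w\cdot\mathcal N .
\end{equation}
We write $\fa=\fa_0$ and $\fb=\fb_0$. The \emph{rest state} with surfaces $\eta$ is $(\rho_{c(\eta)},0,\eta)$. It has $\cW=\cU(\eta)$ and $d_s\ls\norm\eta_{s+3/2}$.

\subsection{Energy evolution}

Let $E=\frac12\int\rb|u|^2+\cW$, $\norm Z_*=\norm\pi_{L^2}+\norm\psi_{H^{-1/2}}$, and
\[
\cD=\norm{\tilde u}_{H^1}^2+\norm{P(\tilde\rho)-P_c}_{L^2}^2+\norm{\cU'(\eta)}_{H^{-1/2}}^2 .
\]
Bi-Lipschitz maps and multipliers in $B^{s+1/2}$ preserve $H^{1/2}(\T)$, and $(\dt\eta)\circ X=u\cdot\mathcal N/\mathcal N_3$. Therefore
\begin{equation}\label{etat}
\cD\asymp\norm u_{H^1}^2+\norm Z_*^2,\qquad \norm{\dt\eta}_{H^{1/2}}\ls\sqrt\cD .
\end{equation}
Let $\bA$ be the positive self-adjoint operator on $L^2(\rb\,dx)$ defined by the form $\fa$ on $V$. Put $\mathcal I=\cW'(\xi)\bA^{-1}u$.

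\begin{lemma}\label{energy}
Along a Lagrangian solution, $E'=-\fa_\xi(u,u)\asymp-\norm u_{H^1}^2$ and
\begin{equation}\label{cross}
\mathcal I'\le-C^{-1}\cD+C\norm u_{H^1}^2,\qquad |\mathcal I|\ls\norm u_{L^2}\big(\norm\pi_{L^2}+\norm{\cU'(\eta)}_{H^{-1}}\big).
\end{equation}
Hence $\Et=E+\ep_1\mathcal I$ satisfies $\Et'\le-C^{-1}\cD$ for any sufficiently small fixed $\ep_1>0$.
\end{lemma}

\begin{proof}
Taking $w=u$ in \eqref{weak} gives $E'$. Define $Y\in V$ by $\fa(Y,w)=\cW'(\xi)w$. We claim that $\norm Y_{H^1}\asymp\norm Z_*$. The upper bound follows from \eqref{force}. For $w\in H^1_0(\Omega_\pm)$,
\[
\cW'(\xi)w=-\int(\pi/\rb)\dv(\rb w)+O(\norm\xi_{s+2}\norm\pi_{L^2}\norm w_{H^1}).
\]
The divergence maps $H_0^1$ onto the $L^2$ functions of mean zero. This controls $\pi/\rb$ up to a constant, and $\int\vartheta\pi=0$ controls the constant. In the matched case we argue on $\Omega$ instead. So $\norm\pi_{L^2}\ls\norm Y_{H^1}$. Testing with vertical fields that have arbitrary traces on $\Sigma$ then controls $\psi\mathcal N_3$ in $H^{-1/2}$, which proves the claim.

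By \eqref{weak},
\[
\mathcal I'=\cW''(\xi)[u,\bA^{-1}u]+\int\rb\,\dt u\cdot Y=\cW''(\xi)[u,\bA^{-1}u]-\fa_\xi(u,Y)-\fa(Y,Y).
\]
We have $|\cW''(\xi)[u,w]|\ls\norm u_{H^1}\norm w_{H^2}$, since the area term pairs $\nabla_*u\in H^{-1/2}(\Sigma)$ with $\nabla_*w\in H^{1/2}(\Sigma)$ through coefficients in $B^{s+1/2}$. Also $\norm{\bA^{-1}u}_{H^2}\ls\norm u_{L^2}$. This gives the first bound in \eqref{cross}. For the second, use \eqref{force} with $w=\bA^{-1}u$. The boundary term is the pairing of $\cU'(\eta)$ with $(w\cdot\mathcal N/\mathcal N_3)\circ X^{-1}$, whose $H^1(\T)$ norm is $O(\norm u_{L^2})$.
\end{proof}

\begin{lemma}\label{length}
If $0<\theta<1$ and $|\Et|^{1-\theta}\le K\sqrt\cD$ on $[t_1,t_2]$, then
\[
\int_{t_1}^{t_2}\sqrt\cD\ls K\big(|\Et(t_1)|^\theta+|\Et(t_2)|^\theta\big).
\]
\end{lemma}

\begin{proof}
The function $\Et$ is non-increasing. Where it is non-zero, $-(\operatorname{sgn}\Et\,|\Et|^\theta)'\gtrsim\cD|\Et|^{\theta-1}\ge\sqrt\cD/K$. On the interval where it vanishes, $\cD=0$ almost everywhere.
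\end{proof}

\section{A priori estimates}\label{apriori}

\subsection{The relaxation system}

Put $\cL_+=g\rho_1-\sigma_+\Delta_*$. For an active interface put $\cL_-=-gj_0-\sigma_-\Delta_*$ if $j_0<0$, and $\cL_-=1-\sigma_-\Delta_*$ if $j_0\ge0$. Define
\[
\norm Z_\cZ=\norm\pi_{s+1}+\norm{\cL^{-1}\psi}_{s+3/2},\qquad \norm Z_\cY=\norm\pi_{s+1}+\norm\psi_{s+1/2},\qquad \norm Z_\flat=\norm Z_* .
\]
For an inert interface put $\cL_-=0$, measure $\psi_-$ by $\norm{\psi_-}_{s+1/2}$ in $\cZ$, and add $\norm{\psi_-}_{s+1/2}$ to $\norm Z_\flat$. In all cases $\norm\psi_{s-1/2}+\norm Z_\flat\ls\norm Z_\cZ$.

Let $\beta=\rb P'(\rb)$, and define $\cC$ and $\cK$ by
\[
\cC w=(-\beta\dv w,\ \cL_+w_3|_{\Sigma_+},\ \cL_-w_3|_{\Sigma_-}),\qquad \fa(\cK Z,w)=\fb(Z,w)\quad(w\in V).
\]
The map $\cC:V_{s+2}\to\cZ$ is bounded. By Lemma \ref{lame}, so are $\cK:\cY\to V_{s+2}$ and $\cK:\cZ\to V_s$.

\begin{proposition}\label{relax}
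For $Z(0)\in\cZ$ and $F\in L^1(0,T;\cZ)$, the equation $\dt Z+\cC\cK Z=F$ has a unique solution in $W^{1,1}(0,T;\cZ)\cap L^1(0,T;\cY)$. Uniformly in $T$,
\begin{equation}\label{relaxest}
\sup_{[0,T]}\norm Z_\cZ+\int_0^T\big(\norm{\dt Z}_\cZ+\norm Z_\cY\big)\ls\norm{Z(0)}_\cZ+\int_0^T\big(\norm F_\cZ+\norm Z_\flat\big).
\end{equation}
\end{proposition}

\begin{proof}
The operators commute with horizontal Fourier projections. On finitely many horizontal modes the equation is an ODE in $\cZ$. By density and Gronwall's inequality it suffices to prove \eqref{relaxest} in that case. By the equation it suffices to bound $\int\norm Z_\cY$. If the interface is inert, we move $\cC\cK(0,0,\psi_-)$ into $F$ and omit the last component below. Let $y=\cK Z$.

Step 1 -- Horizontal regularity.
Let the subscript $N\in\{2^i/L:i\ge0\}$ denote the projection to frequencies $N\le|k|<2N$. Regard $z=(\pi_N,N^{-1/2}\psi_N)$ as an element of the corresponding subspace of $L^2(\Omega)\times L^2(\Sigma)$, and define
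\[
Sz=(-\dv y_N,\ N^{1/2}y_{N,3}|_\Sigma),\qquad D=\operatorname{diag}(\beta,\ \cL_+/N,\ \cL_-/N).
\]
Then $\dt z+DSz=\hat F$, where $\hat F$ is $F_N$ scaled like $z$. The operator $S$ is symmetric, with $(Sz,z)=\fa(y_N,y_N)$. Since $\pi_N$ has mean zero on each layer, the test functions used in Lemma \ref{energy} give $\norm{y_N}_{H^1}\asymp\norm z$. Thus $S\asymp I$. The three blocks of $D$ are comparable to the scalars $1$ and $(1+\sigma_\pm N^2)/N$. Lemma \ref{scales} and Duhamel's formula yield
\[
\int_0^T\norm z\ls\norm{D^{-1}z(0)}+\int_0^T\norm{D^{-1}\hat F},\qquad D^{-1}z=(\pi_N/\beta,\ N^{1/2}\cL^{-1}\psi_N).
\]
We multiply by $N^{s+1}$ and sum. Real interpolation gives $\sum N^{s+1}\norm{\pi_N}_{L^2}\ls\norm\pi_{s+1}$, and the zero mode is bounded by $\norm Z_*$. So the right side of \eqref{relaxest} bounds
\begin{equation}\label{horiz}
\int_0^T\Big(\norm\psi_{s+1/2}+\sum_NN^{s+1}\big(\norm{\pi_N}_{L^2}+\norm{y_N}_{H^1}\big)\Big).
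\end{equation}

Step 2 -- Vertical regularity.
In each layer $-\dv\bS(y)=\nabla\pi$. Hence $\omega=\nu\dv y+\pi$, with $\nu=\frac43\mu+\mu'$, is harmonic there. From $\partial_3^2\omega=-\Delta_*\omega$ and interpolation we get $\norm{\omega_N}_{s+1}\ls N^{s+1}\norm{\omega_N}_{L^2}$. The zero mode of $\omega$ is affine in $x_3$ and is bounded by $\norm Z_*$. Thus \eqref{horiz} and $\int\norm Z_*$ control $\int\norm\omega_{s+1}$. The first component of the equation reads
\[
\dt\pi+(\beta/\nu)\pi=(\beta/\nu)\omega+F_1 .
\]
The function $\beta/\nu$ is smooth and positive on each closed layer. The norm of multiplication by $e^{-t\beta/\nu}$ on $B^{s+1}$ therefore decays exponentially, and the bound for $\int\norm\pi_{s+1}$ follows.
\end{proof}

\subsection{The nonlinear problem}

Let $e_0=\norm{\xi(0)}_{s+2}+\norm{u(0)}_s$ and
\[
\cM_T=\sup_{[0,T]}\big(\norm\xi_{s+2}+\norm u_s+\norm Z_\cZ\big)+\int_0^T\big(\norm{\dt u}_s+\norm u_{s+2}+\norm{\dt Z}_\cZ+\norm Z_\cY\big).
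\]

\begin{proposition}\label{main}
There are $T_0,\delta_1>0$ with the following properties.
\begin{enumerate}
\item For small $e_0$ there is a unique Lagrangian solution on $[0,T_0]$, and $\cM_{T_0}\ls e_0$.
\item Let the interface be active or matched. If $T>0$ is arbitrary and $\cM_T\le\delta_1$, then
\begin{equation}\label{master}
\cM_T\ls e_0+\int_0^T\sqrt\cD .
\end{equation}
\item Given $m$, both statements hold, with new constants, if each norm $\norm h$ in $e_0$ and $\cM_T$ is replaced by $\sum_{|\alpha|\le m}\norm{\partial_*^\alpha h}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Step 1 -- Estimates of the nonlinearities.
The constants $c$ are determined by the integrals of $\rb(X_3-c)J$. So they are smooth in $\xi$, and $|c'(0)u|\ls\norm u_{H^1}$. The curvature $\mathcal H\circ X$ is linear in $\nabla_*^2\xi$, with coefficients smooth in $\nabla_*\xi$. It is therefore a smooth function of $\xi$ with values in $B^{s-1/2}$. The multipliers $\cL^{-1}$ and $\sigma(1-\Delta_*)\cL^{-1}$ are uniformly bounded. Hence $\sZ:V_{s+2}\to\cZ$ is smooth near $0$, with bounds uniform in $\sigma$.

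Up to terms containing $c'(0)u$,
\[
\sZ'(0)u=\big(-\beta\dv u+g\rb u_3,\ (g\rho_1-\sigma_+\Delta_*)u_3,\ (-gj_0-\sigma_-\Delta_*)u_3\big).
\]
Thus $\norm{(\sZ'(0)-\cC)u}_\cZ\ls\norm u_{s+1}$. For an active interface with $j_0\ge0$ this uses that $\cL_-^{-1}$ gains two derivatives. With Lemma \ref{lame} we obtain, for $\norm\xi_{s+2}\le\delta$,
\begin{equation}\label{n1}
\norm{(\sZ'(\xi)-\cC)u}_\cZ+\norm{\cK\sZ'(\xi)u}_s+\norm{f'(\xi)u}_{L^2}\ls\norm u_{s+1}+\delta\norm u_{s+2}.
\end{equation}

Now regard $u$ and $Z$ as independent functions with $Z(0)=\sZ(\xi(0))$ and prescribed $u(0)$. Set $\xi=\xi(0)+\int_0^tu$, and suppose $\cM_T\le\delta$. Define $\cQ$ by
\[
\fa(\cQ,w)=(\fa_\xi-\fa)(u,w)+(\fb_\xi-\fb)(Z,w)+\int f(\xi)\cdot w\qquad(w\in V).
\]
In the notation of Lemma \ref{lame},
\[
\cQ=\mathcal R\big(f(\xi),\ G_1(\nabla\xi)\nabla u+G_2(\nabla\xi)\pi,\ \psi(\mathcal N-e_3)\big),
\]
where $G_1,G_2$ are smooth and vanish at $0$. That lemma gives $\norm{\cQ(0)}_s\ls e_0$ and
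\begin{equation}\label{n2}
\begin{split}
\norm\cQ_{s+2}&\ls\delta\big(\norm u_{s+2}+\norm Z_\cY\big)+\norm{f(\xi)}_s,\\
\norm{\dt\cQ}_s&\ls\delta\big(\norm{\dt u}_s+\norm{\dt Z}_\cZ+\norm u_{s+2}\big)+\norm u_{s+1}.
\end{split}
\end{equation}
In the second line, the terms in which $\dt$ falls on $G_i(\nabla\xi)$ or $\mathcal N$ are bounded by $\norm u_{s+2}(\norm u_s+\norm Z_\cZ)$.

Step 2 -- The fixed point map.
Define $(u^\sharp,Z^\sharp)$ by solving, in this order,
\begin{align*}
&\dt v+\bA v=\cK\sZ'(\xi)u+\dt\cQ,&&v(0)=(u+\cK Z+\cQ)(0),\\
&\dt Z^\sharp+\cC\cK Z^\sharp=\cC(v-\cQ)+(\sZ'(\xi)-\cC)u,&&Z^\sharp(0)=Z(0),\\
&u^\sharp=v-\cK Z^\sharp-\cQ .
\end{align*}
At a fixed point the second equation says $\dt Z=\sZ'(\xi)u$, so $Z=\sZ(\xi)$. The first then says $\dt u+\bA(u+\cK Z+\cQ)=0$, which is \eqref{weak} by \eqref{force}. Conversely, every Lagrangian solution is a fixed point. Lemma \ref{lame}, Proposition \ref{relax}, \eqref{n1} and \eqref{n2} show that the norm $\cM^\sharp_T$ of the image satisfies
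\begin{equation}\label{map}
\cM_T^\sharp\ls e_0+\delta\cM_T+\int_0^T\big(\norm u_{s+1}+\norm{f(\xi)}_s+\norm{Z^\sharp}_\flat\big).
\end{equation}

Step 3 -- Conclusion.
We have $\norm u_{s+1}^2\ls\norm u_s\norm u_{s+2}$. For $T\le1$ the integral in \eqref{map} is therefore $O(T^{1/2}(\cM_T+\cM_T^\sharp))$. The nonlinear maps in Step 1 are smooth in $\xi$ and affine in $(u,Z)$. So the same estimates apply to differences and give the Lipschitz constant $C(\delta+T^{1/2})$. The contraction principle gives existence in (1). Any Lagrangian solution has small norm $\cM$ on short intervals, so the difference estimate also gives uniqueness.

For a solution, $\cM_T^\sharp=\cM_T$ and $\norm{f(\xi)}_s\ls\norm\pi_s$. In the setting of (2), also $\norm Z_\flat=\norm Z_*$. By interpolation, the integrand in \eqref{map} is at most $\ep(\norm u_{s+2}+\norm Z_\cY)+C_\ep\sqrt\cD$. This proves (2).

For (3), the linear operators commute with $\partial_*^\alpha$, and the product rules persist by the Leibniz rule. The last interpolation also persists, because the higher norms embed compactly in the lower ones.
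\end{proof}

\begin{proof}[Proof of Theorem \ref{lwp}]
Existence follows from Lemma \ref{label} and Proposition \ref{main}(1). Two labelings of one state differ by a map $\Psi$, close to the identity in $B^{s+2}$, that preserves the layers and the measure $\rb\,dx$. If $X(t)$ is a Lagrangian solution, then so is $X(t)\circ\Psi$. Uniqueness follows.
\end{proof}

\section{Energy positivity}\label{statics}

\subsection{Reduction to the neutral modes}

The definition of $\cG$ gives
\begin{equation}\label{G0}
\frac{\cG(\eta,0)}{|\T|}=\av{\int_\ell^{\ell+\eta_+}(p_{atm}-\bar P_+)+\int_0^{\eta_-}(\bar P_+-\bar P_-)+\sum_\pm\sigma_\pm\big(\sqrt{1+|\nabla_*\eta_\pm|^2}-1\big)}.
\end{equation}
The second integral has the Taylor series $-g\sum_nj_n\eta_-^{n+2}/(n+2)!$. Introduce the mass defects
\[
m_+=\av{\int_0^{\eta_-}\rb_+-\int_\ell^{\ell+\eta_+}\rb_+},\qquad m_-=-\av{\int_0^{\eta_-}\rb_-}.
\]
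Outside the matched case, maximizing in $c$ gives
\begin{equation}\label{Uexp}
\cU(\eta)=\cG(\eta,0)+\frac{g|\T|}2\Big(\frac{m_+^2}{\rho^+-\rho_1}+\frac{m_-^2}{\rho_b-\rho^-}\Big)\big(1+O(\norm\eta_{L^\infty})\big).
\end{equation}
For real $h,z,\tau$ put $z_\pm=z+\tau\rb_\pm'(0)/\rho^\pm$. Completing squares shows that
\begin{equation}\label{Q}
\begin{split}
Q(h,z,\tau)&:=\frac{\rho_1h^2}2-\frac{j_0z^2}2-j_1\tau z+\frac{(\rho^+z_+-\rho_1h)^2}{2(\rho^+-\rho_1)}+\frac{(\rho^-z_-)^2}{2(\rho_b-\rho^-)}\\
&=\frac{\rho_1\rho^+(h-z_+)^2}{2(\rho^+-\rho_1)}+\frac{\rho^-\rho_b\,z_-^2}{2(\rho_b-\rho^-)}+\frac{j_*\tau^2}2 .
\end{split}
\end{equation}
On constants $\eta=(h,z)$ the quadratic part of $\cU$ is $g|\T|Q(h,z,0)$, which is positive definite. At a frequency $k\ne0$ the Hessian $\cU''(0)$ is
\[
\operatorname{diag}(g\rho_1+\sigma_+|k|^2,\ \sigma_-|k|^2-gj_0).
\]

For an active interface the kernel $\sN$ of $\cU''(0)$ is thus finite dimensional. It consists of interface modes, and it is trivial if $\sigma_->\sigma_c$. Let $\mathcal J$ reverse the sign of the finitely many negative modes. Then $\mathcal J=I$ if $\sigma_-\ge\sigma_c$, and in general
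\begin{equation}\label{hess}
\cU''(0)[\chi,\mathcal J\chi]\asymp\norm\chi_\sigma^2\qquad\text{for }\chi\perp\sN\text{ in }L^2 .
\end{equation}
In the matched case we let $\eta$ stand for $\eta_+$ alone. Then \eqref{hess} holds with $\sN=0$ and $\mathcal J=I$, because $\cU\ge\cG(\cdot,0)$.

\begin{lemma}\label{reduce}
Let the interface be active or matched. For small $a\in\sN$ there is $\eta_a=a+O(|a|^2)\in H^4$, smooth in $a$, with $\eta_a-a\perp\sN$ and $\cU'(\eta_a)\in\sN$. The function $\Phi(a)=\cU(\eta_a)$ is $O(|a|^3)$, and it is analytic if $P_\pm$ are.

For $\eta$ small in $B^{s+3/2}$, let $a$ be its projection onto $\sN$, and put $\chi=\eta-\eta_a$ and $\mathfrak g=\norm{\cU'(\eta)}_{H^{-1/2}}$. Then
\begin{gather}
|\cU(\eta)-\Phi(a)|\ls\norm\chi_\sigma^2\ls\mathfrak g\norm\chi_{H^{1/2}},\qquad \norm\chi^2_\sigma\ls\mathfrak g^{8/5},\label{r1}\\
|\nabla\Phi(a)|\ls\mathfrak g,\qquad \norm{\cU'(\eta)}_{H^{-1}}\ls\norm\chi_\sigma+|\nabla\Phi(a)|.\label{r2}
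\end{gather}
If $\sigma_-\ge\sigma_c$, then $\cU(\eta)-\Phi(a)\asymp\norm\chi_\sigma^2$.
\end{lemma}

\begin{proof}
The implicit function theorem gives $\eta_a$. We apply it to $\cU'$ as a map into $H^4$, with $\eta_\pm\in H^6$ if $\sigma_\pm>0$ and $\eta_\pm\in H^4$ otherwise. Note that $\cU'(\eta_a)=\nabla\Phi(a)$.

The functional $\cU$ is smooth on a ball of $C^1$, and gradients enter it only with the factor $\sigma$. On that ball,
\[
|\cU''[\varphi_1,\varphi_2]|\ls\norm{\varphi_1}_\sigma\norm{\varphi_2}_\sigma,\qquad |\cU'''[\varphi_1,\varphi_2,\varphi_3]|\ls\norm{\varphi_1}_\sigma\norm{\varphi_2}_\sigma\norm{\varphi_3}_{C^1}.
\]
Since $\cU'(\eta_a)$ annihilates $\chi$ and $\mathcal J\chi$, Taylor's formula and \eqref{hess} give both statements about $\cU(\eta)-\Phi(a)$ and the last bound in \eqref{r2}. They also give
\[
\norm\chi_\sigma^2\ls(\cU'(\eta)-\cU'(\eta_a))\mathcal J\chi\le\mathfrak g\norm\chi_{H^{1/2}}.
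\]
The power $8/5$ follows from $\norm\chi_{H^{1/2}}\le\norm\chi_{L^2}^{3/4}\norm\chi_{H^2}^{1/4}$.

Finally, let $\varphi$ be the derivative of $\eta_a$ in a unit direction $e\in\sN$. Differentiating $\cU'(\eta_a)\in\sN$ shows that $\cU''(\eta_a)[\varphi,\chi]=0$. Hence $\cU'(\eta)\varphi=\nabla\Phi(a)\cdot e+O(\norm\chi_\sigma^2)$. Both $\cU'(\eta)\varphi$ and $\norm\chi_\sigma^2$ are $O(\mathfrak g)$.
\end{proof}

Combining the lemma with \eqref{WU}, \eqref{etat} and \eqref{cross}, we find that along small solutions
\begin{equation}\label{EP}
|\Et-\Phi(a)|\ls\cD^{4/5},\qquad |\nabla\Phi(a)|+|\dt a|\ls\sqrt\cD .
\end{equation}
If $\Phi\ge0$ near $0$, then $|\nabla\Phi|^2\ls\Phi$ there. If also $\sigma_-\ge\sigma_c$, then for small $\ep_1$,
\begin{equation}\label{equiv}
\Et\asymp E\asymp\norm u_{L^2}^2+\norm\pi_{L^2}^2+\norm\chi_\sigma^2+\Phi(a).
\end{equation}
With no sign assumption, we still have $\cU(\eta)\ge C^{-1}\norm\eta_\sigma^2-C\norm{\eta_-}_{L^2}^2$ and $\norm{\cU'(\eta)}_{H^{-1}}\ls\norm\eta_\sigma$. So, again for small $\ep_1$,
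\begin{equation}\label{lower}
\Et\ge-C\norm{\eta_-}_{L^2}^2 .
\end{equation}

\subsection{The quartic term}

Let $\sigma_-=\sigma_c>0$. Up to a translation, an element of $\sN$ is the interface function $a=A\cos(y_1/L)+B\cos(y_2/L)$, where $B=0$ unless $L_1=L_2$.

\begin{lemma}\label{quartic}
We have $\Phi=\Phi_4+O(|a|^5)$, where
\[
\Phi_4(a)=\frac{g|\T|}{64}\big(\Lambda_1(A^2-B^2)^2+2\Lambda_2A^2B^2\big).
\]
Moreover $|\Phi|\ls|\nabla\Phi|^{4/3}+|a|^5$.
\end{lemma}

\begin{proof}
By Lemma \ref{reduce}, $\eta_a$ minimizes $\cU$ locally on $a+\sN^\perp$. Write $\eta_+=h+\varphi_+$ and $\eta_-=a+z+\varphi_-$. Here $h,z$ are constants, $\varphi_\pm$ have mean zero and are orthogonal to $\sN$, and all four are $O(|a|^2)$ in $C^1$. Put $\tau=\av{a^2}/2$. Since $\av{a^3}=0$ and $\sigma_-=gj_0L^2$, formulas \eqref{G0} and \eqref{Uexp} give, up to $O(|a|^5)$,
\begin{multline*}
\frac{\cU(\eta)}{g|\T|}=-\frac{j_0L^2}8\av{|\nabla_*a|^4}-\frac{j_2}{24}\av{a^4}+Q(h,z,\tau)\\
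+\frac12\av{j_0(L^2|\nabla_*\varphi_-|^2-\varphi_-^2)-j_1a^2\varphi_-}+\frac1{2g}\av{g\rho_1\varphi_+^2+\sigma_+|\nabla_*\varphi_+|^2}.
\end{multline*}
The right side is minimized by trigonometric polynomials of size $O(|a|^2)$, so its minimum is $\Phi_4/(g|\T|)$. At the minimum $\varphi_+=0$, and \eqref{Q} gives $Q=j_*(A^2+B^2)^2/32$. Next,
\[
a^2-\av{a^2}=\tfrac12A^2\cos(2y_1/L)+\tfrac12B^2\cos(2y_2/L)+2AB\cos(y_1/L)\cos(y_2/L).
\]
The operator $-L^2\Delta_*-1$ has the eigenvalues $3,3,1$ on these terms. So the $\varphi_-$ term has minimum
\[
-\frac{j_1^2}{8j_0}\Big(\frac{A^4+B^4}{24}+A^2B^2\Big).
\]
Finally, $L^4\av{|\nabla_*a|^4}=\frac38(A^4+B^4)+\frac12A^2B^2$ and $\av{a^4}=\frac38(A^4+B^4)+\frac32A^2B^2$. The sum of these contributions is
\[
\frac1{64}\Big(\Lambda_1(A^4+B^4)+\Big(4j_*-4j_2-\frac{8j_1^2}{j_0}-\frac{4j_0}{L^2}\Big)A^2B^2\Big),
\]
and the last coefficient equals $2(\Lambda_2-\Lambda_1)$.

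It remains to check that $|\Phi_4|^{3/4}\ls|\nabla\Phi_4|$; we may assume $\Phi_4\not\equiv0$. If $L_1\ne L_2$ or $\Lambda_1\Lambda_2\ne0$, then $\nabla\Phi_4$ vanishes only at $0$, and homogeneity gives the bound. Otherwise $\Phi_4=\pm q^2$ for a non-degenerate quadratic form $q(A,B)$, and $|\nabla\Phi_4|\gtrsim|q||a|\gtrsim|q|^{3/2}$. Since $\nabla\Phi=\nabla\Phi_4+O(|a|^4)$, the last claim follows.
\end{proof}

\section{Proof of main results}\label{proofs}

We label the data by Lemma \ref{label}, so that $e_0\ls d_s(0)$. The function $\cM_T$ is continuous in $T$, and by Proposition \ref{main}(1) the solution continues as long as $\cM_T$ is small.

Suppose that $\cM_\infty$ is small. Then $\xi(t)$ converges in $V_{s+2}$, $u\to0$ in $V_s$, and $Z\to0$ in $\cZ$. So the limit is a steady state. If its surfaces are $\eta=0$, then $\xi_3|_\Sigma\to0$ in $B^{s+3/2}$ and $\rb/J-\rb(X_3)\to0$ in $B^{s+1}$, whence $d_s(t)\to0$.

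\subsection{Proof of Theorem \ref{above}}

The argument also proves Theorem \ref{zero}(1), with $\eta=\eta_+$. We use the norms of Proposition \ref{main}(3) and put $r=s+m+\frac32$. Then $e_0\ls d_{s+m}(0)$, and $\norm\eta_{H^r}\ls\cM_T$ by the composition rules of Appendix \ref{tools}.

Here $\sN=0$ and $\chi=\eta$, so $\Et\asymp\mathcal E$ by \eqref{equiv}. From \eqref{r1} and $\norm\eta_{H^{1/2}}\le\norm\eta_{L^2}^{1-1/(2r)}\norm\eta_{H^r}^{1/(2r)}$ we get $\norm\eta_\sigma^{1+1/(2r)}\ls\cM_T^{1/(2r)}\sqrt\cD$. The same bound for $\norm u_{L^2}+\norm\pi_{L^2}$ is immediate. Hence
\begin{equation}\label{loj}
\Et^{\frac12+\frac1{4r}}\ls\cM_T^{\frac1{2r}}\sqrt\cD\qquad\text{on }[0,T].
\end{equation}
Lemma \ref{length} and \eqref{master} give $\cM_T\ls e_0+\cM_T^{1/(2r)}e_0^{1-1/(2r)}$, so $\cM_T\ls e_0$. By continuity the solution is global and $\cM_\infty\ls e_0$.

Now \eqref{loj} yields $\Et'\le-C^{-1}e_0^{-1/r}\Et^{1+1/(2r)}$, so $\Et\ls e_0^2(1+t)^{-2r}$. Also $\sqrt{\underline\sigma}\norm\eta_{H^{1/2}}^2\ls\norm\eta_\sigma^2$, so \eqref{r1} gives $\sqrt{\underline\sigma}\,\Et\ls\cD$. We use the first bound on $[0,t/2]$ and the second on $[t/2,t]$ to obtain \eqref{decay}.

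For optimality, take the rest state in which a surface without tension is $\delta k^{-r}\cos ky_1$ and the other is flat. Then $d_{s+m}(0)\ls\delta$ and $\int_0^\infty\cD\ls\delta^2k^{-2r}$. By \eqref{etat}, the coefficient of $\cos ky_1$ changes by at most $C(t/k)^{1/2}\delta k^{-r}$ in time $t$. At $t=k/(4C^2)$ we therefore have $\mathcal E(t)\gtrsim\delta^2t^{-2r}$, and $k$ can be arbitrarily large. \qed

\subsection{Proof of Theorem \ref{critical}}

By \eqref{WU} and Lemma \ref{reduce}, $\cW\ge0$ near the equilibrium if and only if $\Phi\ge0$ near $0$. If $\Lambda>0$, Lemma \ref{quartic} gives $\Phi\asymp|a|^4$ and, with $\theta=\frac14$,
\begin{equation}\label{lojP}
|\Phi|^{1-\theta}\ls|\nabla\Phi|\qquad\text{near }0 .
\end{equation}
The \L ojasiewicz inequality \cite{Lo} states that every real analytic $\Phi$ with $\Phi(0)=0$ satisfies \eqref{lojP} for some $\theta>0$. We may take $\theta\le\frac38$. In either case \eqref{EP} and the boundedness of $\Et$ give
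\begin{equation}\label{lojE}
|\Et|^{1-\theta}\ls\sqrt\cD .
\end{equation}

Step 1 -- Stability.
Suppose that $\Phi\ge0$ and \eqref{lojP} holds. Then $0\le\Et\ls e_0^2$ by \eqref{equiv}. Lemma \ref{length} and \eqref{master} give $\cM_T\ls e_0^{2\theta}$. So the solution is global, stays small, and converges. If $\Lambda>0$, then $\Et'\le-C^{-1}\Et^{3/2}$. Hence $\Et\ls(1+t)^{-2}$ and $\mathcal E\ls\Et+|a|^2\ls(1+t)^{-1}$.

Step 2 -- Sharpness.
Let $\Lambda>0$. By \eqref{EP} there is $K$ with $\Phi\le\frac K2|a|^4$ such that $\Et\ge K|a|^4$ implies $\Et\ls\cD^{4/5}$. Take small data with $0<\Et(0)<K|a(0)|^4$, for instance the rest state with surfaces $\eta_a$, $a\neq0$.

Suppose that $\Et(t)>K|a(t)|^4$, and let $t_1<t$ be the last time of equality. Lemma \ref{length} with $\theta=\frac38$ gives
\[
|a(t)-a(t_1)|\le C\Et(t_1)^{3/8}\le C|a(t_1)|^{3/2}\le\tfrac12|a(t_1)|.
\]
So $\Et(t)\le\Et(t_1)\le16K|a(t)|^4$. Thus $\Et\asymp|a|^4$ at all times.

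Next, $|a(t)-a(t_0)|\ls((t-t_0)\Et(t_0))^{1/2}$ for $t\ge t_0$, by the Cauchy--Schwarz inequality. Hence, for a small fixed $\lambda>0$, we have $\Et(t)\gtrsim\Et(t_0)$ when $t=t_0+\lambda\Et(t_0)^{-1/2}$. In particular $\Et$ never vanishes. Every large $t$ has this form, so $\Et(t)\gtrsim t^{-2}$. Therefore $\norm{\eta_-(t)}_{L^2}\gtrsim|a(t)|\gtrsim t^{-1/2}$.

Step 3 -- Instability.
We treat three cases together, each with a small rest state satisfying $\Et(0)<0$.
\begin{enumerate}
\item[(a)] $P_\pm$ are analytic and $\Phi$ takes negative values arbitrarily near $0$. We take $\eta(0)=\eta_a$ with $\Phi(a)<0$.
\item[(b)] $\Lambda<0$. We take $\eta(0)=\eta_{\ep a_*}$ with $\Phi_4(a_*)<0$, and set $(\theta,p)=(\frac14,5)$.
\item[(c)] $0<\sigma_-<\sigma_c$, which is needed for Corollary \ref{class}. We take $\eta(0)=(0,\ep\cos(y_1/L))$, so that $a(0)=0$, and set $(\theta,p)=(\frac38,3)$.
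\end{enumerate}
The function $|\Et|=-\Et$ is non-decreasing. We claim that \eqref{lojE} holds as long as $\cM_t\le\delta$, for a small fixed $\delta$. In case (a) this is already known. In cases (b) and (c) we have $p\theta>1$ and $|a(0)|\ls|\Et(0)|^\theta$. By \eqref{EP} and Lemma \ref{quartic} or Lemma \ref{reduce},
\[
|\Et|\le C_1\cD^{1/(2-2\theta)}+C_1|a|^p .
\]
Initially $C_1|a|^p\le|\Et|/4$. While $C_1|a|^p\le|\Et|/2$, the bound \eqref{lojE} holds, and Lemma \ref{length} gives $|a(t)|\ls|\Et(t)|^\theta$. Since $p\theta>1$ and $|\Et|\ls\delta^2$, this returns $C_1|a|^p\le|\Et|/4$. The claim follows by continuity.

The bound $\cM_t\le\delta$ cannot hold for all time, because \eqref{lojE} would then force $\Et\to-\infty$. At a time $T$ with $\cM_T=\delta$, Lemma \ref{length}, \eqref{master} and \eqref{lower} give
\[
\delta\ls e_0+|\Et(T)|^\theta\ls e_0+\norm{\eta_-(T)}_{L^2}^{2\theta}.
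\]
For small $e_0$ this is a fixed lower bound on $\norm{\eta_-(T)}_{L^2}$. \qed

\subsection{Proof of Theorem \ref{zero}}

Part (1) was proved with Theorem \ref{above}. Let $\sigma_-=0$ and let $j_n$ be the first non-zero jump. For use in Corollary \ref{class} we also allow $n=0$ with $j_0>0$. Fix a small $\ep_0\le\delta_0$. Call a solution \emph{confined} if $d_s<\ep_0$ for as long as it exists. A confined solution is global by Theorem \ref{lwp}. We must find arbitrarily small data whose solutions are not confined.

Step 1 -- Dissipation and data.
Consider a confined solution starting at rest. On each interval $[iT_0/2,iT_0/2+T_0]$ we choose new labels and multiply the first inequality in \eqref{cross} by $\phi^2$. Here $\phi$ is a cutoff equal to $1$ on the middle half of the interval; for $i=0$ it also equals $1$ down to $t=0$, where $\mathcal I=0$. Integrating by parts and using $|\mathcal I|\ls\norm u_{L^2}\sqrt\cD$, we get $\int\phi^2\cD\ls\int\norm u_{H^1}^2$ on that interval. Summing over $i$ gives
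\begin{equation}\label{totalD}
\int_0^\infty\cD\ls E(0)-\inf_tE(t)<\infty .
\end{equation}

Given a smooth $\varphi$ with mean zero and a small $\ep>0$, take the rest state with $\eta=(h,\ep\varphi+z)$, where the constants $h,z$ are chosen so that $m_\pm=0$. Then $c=0$, $z=O(\ep^2)$ and $h=O(\ep^{\max\{2,n+1\}})$. By \eqref{G0},
\begin{equation}\label{data}
E(0)=-\frac{gj_n\ep^{n+2}}{(n+2)!}\int_{\T}\varphi^{n+2}+O(\ep^{n+3}).
\end{equation}
The constants depend on $\varphi$ only through an upper bound for $\norm\varphi_{L^\infty}$.

Step 2 -- Proof of (2).
If $n$ is odd or $j_n>0$, we can choose $\varphi$ so that $E(0)<0$ for all small $\ep$. Suppose the solution is confined. By \eqref{totalD}, $\cD\to0$ along a sequence of times. Along a subsequence $\eta$ converges in $C^1$. The limit is a small critical point $\eta^\infty$ of $\cU$ with $\cU(\eta^\infty)\le E(0)<0$.

Testing $\tilde\psi_+=0$ with $\eta_+^\infty-\av{\eta_+^\infty}$ shows that $\eta_+^\infty$ is constant, because $\bar P_+$ is strictly decreasing. The function $z\mapsto\bar P_+(z-c_+)-\bar P_-(z-c_-)$ vanishes on the range of $\eta_-^\infty$, which is an interval. Its derivative of order $n+1$ is close to $-gj_n\ne0$, so this interval is a point. Thus $\eta^\infty$ is constant. But $\cU\ge0$ on small constants by \eqref{Q}, a contradiction.

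Step 3 -- Rescaling for (3).
Let $n\ge2$ be even and $j_n<0$, and write $\rho_0=\rho^\pm$. By \eqref{G0} and concavity in $c$,
\begin{equation}\label{coer}
\cU(\eta)\gtrsim\norm{\eta_+}_{L^2}^2+\int\eta_-^{n+2}+|c|^2 .
\end{equation}
With \eqref{WU} this proves strict minimality.

Now let $r=s+\frac32>\frac52$ and fix a small $\delta>0$. For large $k\in L^{-1}\mathbb N$ take the data of Step 1 with $\varphi=\delta\sin ky_1$ and $\ep=k^{-r}$. Then $d_s(0)\ls\delta$. Suppose that the solution is confined for a sequence $k\to\infty$. We will reach a contradiction, which proves (3).

By uniqueness the solution is independent of $y_2$ and has period $2\pi/k$ in $y_1$. By \eqref{totalD}--\eqref{coer},
\begin{equation}\label{small}
\norm u_{L^2}^2+\norm\pi_{L^2}^2+\norm{\eta_+}_{L^2}^2+|c|^2+\int\eta_-^{n+2}+\int_0^\infty\cD\ls\ep^{n+2}\le\ep^4 .
\end{equation}
The $2\pi$-periodic functions
\[
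\zeta_k(\tau,x)=\ep^{-1}\eta_-(t=k\ep^{-n}\tau,\ y_1=x/k)
\]
are bounded in $H^r$, uniformly in $k$ and $\tau\ge0$, because $d_s<\ep_0$ and \eqref{small} holds. In particular $|\eta_-|\ls\ep$. The mass condition in the lower layer then gives $\av{\eta_-}=O(\ep^2)$.

We need a better bound on $c$. Take the means in \eqref{psi}, and add the two mass conditions for $\rho_c$. This shows that each of
\[
\av{\eta_+}-c_+,\qquad c_+-c_-,\qquad \rho_1\av{\eta_+}+(\rho_0-\rho_1)c_++(\rho_b-\rho_0)c_-
\]
is $O(\sqrt\cD+\ep|c|+\ep^{n+1})$. These three linear forms are independent, so
\begin{equation}\label{cbound}
|c|\ls\sqrt\cD+\ep^{n+1}.
\end{equation}

Step 4 -- The limit equation.
Fix $\tau_0>0$ and an integer $l\ge1$, and put $\kappa=lk$. Constants may now depend on $\tau_0$ and $l$. Call a function of time \emph{negligible} if its integral over $[0,t]$ is $o(k\ep)$, uniformly for $t\le\tau_0k\ep^{-n}$. By \eqref{small}, $\int_0^t\sqrt\cD\ls k^{1/2}\ep$, so $\sqrt\cD$ is negligible. So are $k\cD$ and $k\ep^{n+2}$. Note also that $k^2\ep\le1$.

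Consider the Stokes flow
\[
w=e^{i\kappa y_1-\kappa|y_3|}\,(-i\kappa y_3,\ 0,\ 1+\kappa|y_3|),\qquad \varpi_\pm=\pm2\kappa\,e^{i\kappa y_1\mp\kappa y_3}.
\]
We have $w\in W^{2,\infty}$, $\dv w=0$, and $\Delta w=\nabla\varpi_\pm$ for $\pm y_3>0$. Also $\nabla w+\nabla w^T=0$ on $y_3=0$, and $|\nabla^iw|\ls k^i$ for $i\le2$. We multiply $w$ by a fixed cutoff in $y_3$ that equals $1$ near $0$ and vanishes near $-b$ and $\ell$. This changes these relations by exponentially small terms. Testing \eqref{weak} with $w\circ X$ and using \eqref{force} gives
\begin{equation}\label{tested}
\frac d{dt}\int\tilde\rho\tilde u\cdot w+\int\bS(w):\nabla\tilde u+\int_{\T}\tilde\psi_-\,w|_{\Gamma_-}\cdot(-\nabla_*\eta_-,1)=O(\sqrt\cD+k\cD).
\end{equation}
The first term is negligible by \eqref{small}.

In the second term we integrate by parts in each layer. On $\Gamma_-$ we have $|\bS_\pm(w)|\ls k^2\ep$. Between $\Gamma_-$ and $\{y_3=0\}$, a region of thickness $O(\ep)$, we have $|\Delta w-\nabla\varpi_\pm|\ls k^2$. Since $\int_{\T}\sup_{y_3}|\tilde u|\ls\sqrt\cD$, it follows that
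\[
\int\bS(w):\nabla\tilde u=-\sum_\pm\mu_\pm\int_{\Omega_\pm(\eta)}\tilde u\cdot\nabla\varpi_\pm+O(\sqrt\cD).
\]
We may replace $\tilde u$ by $\tilde\rho\tilde u/\rho_0$ on the right, with the same error. Indeed, $|\tilde\rho-\rho_0|\ls|y_3|+|\tilde\rho-\rb|$, while $\int|y_3||\nabla\varpi_\pm|\,dy_3\ls1$ and $k^2\norm{\tilde\rho-\rb}_{L^2}\ls k^2\ep^2\le1$. By the continuity equation,
\[
\int\bS(w):\nabla\tilde u=-\frac d{dt}\sum_\pm\frac{\mu_\pm}{\rho_0}\int_{\Omega_\pm(\eta)}\tilde\rho\,\varpi_\pm+O(\sqrt\cD).
\]
Since $\int_{\Omega_\pm}\rb\,\varpi_\pm=0$, the bounds \eqref{small} and $|\eta_-|\ls\ep$ give, for both signs,
\[
\int_{\Omega_\pm(\eta)}\tilde\rho\,\varpi_\pm=-2\kappa\rho_0\int_{\T}\eta_-e^{i\kappa y_1}+O(k^2\ep^2).
\]

In the third term of \eqref{tested}, $w\cdot(-\nabla_*\eta_-,1)=e^{i\kappa y_1}+O(k\ep)$ and
\[
\tilde\psi_-=\frac{g|j_n|}{(n+1)!}\eta_-^{n+1}+\big(\bar P_+(-c_+)-\bar P_-(-c_-)\big)+O(\ep|c|+\ep^{n+2}).
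\]
The middle term is constant in space and is $O(|c|)$. So the third term of \eqref{tested} equals $\frac{g|j_n|}{(n+1)!}\int\eta_-^{n+1}e^{i\kappa y_1}$ up to $O(k\ep(|c|+\ep^{n+1}))$. This error is negligible by \eqref{cbound}.

We integrate \eqref{tested} in time and divide by $k\ep$. With $\lambda=g|j_n|/(2(\mu_++\mu_-)(n+1)!)$ we obtain, uniformly for $\tau\le\tau_0$,
\[
l\int_0^{2\pi}\big(\zeta_k(\tau)-\zeta_k(0)\big)e^{ilx}\,dx+\lambda\int_0^\tau\!\!\int_0^{2\pi}\zeta_k^{n+1}e^{ilx}\,dx\,d\tau'=o(1).
\]
Each Fourier coefficient of $\zeta_k$ is thus uniformly Lipschitz in $\tau$ up to $o(1)$, and the mean tends to $0$. By the $H^r$ bound, a subsequence converges in $H^1$, locally uniformly in $\tau$. The limit has mean zero and satisfies
\begin{equation}\label{model}
\partial_\tau\zeta=-\lambda|D|^{-1}(\zeta^{n+1}),\qquad\zeta(0)=\delta\sin x,\qquad\sup_{\tau\ge0}\norm\zeta_{H^r}<\infty .
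\end{equation}
Here $|D|^{-1}$ has symbol $|l|^{-1}$ for $l\neq0$ and annihilates constants.

Step 5 -- Contradiction.
Equation \eqref{model} is an ODE in $H^1$, and $n+1$ is odd. By uniqueness $\zeta$ is odd in $x$, so $\zeta(\tau,0)=0$. Hence
\[
\partial_x|D|\zeta(\tau,0)=\delta-\lambda(n+1)\int_0^\tau(\zeta^n\partial_x\zeta)(\tau',0)\,d\tau'=\delta\qquad\text{for all }\tau .
\]
On the other hand, $\frac12\frac d{d\tau}\norm{|D|^{1/2}\zeta}_{L^2}^2=-\lambda\int\zeta^{n+2}$. So $\zeta\to0$ in $L^2$ along a sequence of times. By \eqref{model} this convergence also holds in $H^{r'}$ for $\frac52<r'<r$. Then $\partial_x|D|\zeta\to0$ uniformly along that sequence, a contradiction. \qed

\subsection{Proof of Corollary \ref{class}}

The first two rows are Theorems \ref{above} and \ref{critical}(3). For analytic laws, all $j_n$ vanish exactly when $\rb_+=\rb_-$ near $0$, that is, when $P_+\equiv P_-$. So Theorem \ref{zero} gives the third row. The last row follows from case (c) in the proof of Theorem \ref{critical} and from the case $n=0$ in the proof of Theorem \ref{zero}. \qed

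\appendix

\section{Analytic tools}\label{tools}

\subsection{Products and changes of variables}

We use the following standard facts \cite{RS,Tr}. The spaces $B^r$ are real interpolation spaces of the Sobolev scale. In dimension $d$, if $\alpha>d/2$, then $B^\alpha$ is an algebra on which smooth functions act smoothly. It multiplies $B^r$ and $H^r$ for $-\alpha<r\le\alpha$. For $r>\frac12$ the trace maps $B^r$ onto $B^{r-1/2}$ and has a bounded right inverse.

Suppose that $X-\mathrm{id}$ is small in $B^{\alpha+1}$, $\alpha>d/2$, on a layer or on $\T$. Then composition with $X$ and with $X^{-1}$ is bounded on $B^r$ for non-integer $r\in(0,\alpha+1]$. For $r<1$ this follows by interpolation between $L^2$ and $H^1$. The general case follows by induction from $\nabla(h\circ X)=(\nabla h\circ X)\nabla X$ and $\nabla(h\circ X^{-1})=(\nabla h\,(\nabla X)^{-1})\circ X^{-1}$.

\subsection{Elliptic and parabolic estimates}

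We quote three results from the appendix of \cite{JTW1}.
\begin{itemize}
\item The form $\fa$ is coercive on $V$.
\item For $r\ge2$, the two-phase Lam\'e problem in $V$, with body force in $H^{r-2}$ and with top stress and interfacial stress jump in $H^{r-3/2}$, has a bounded solution operator into $H^r$.
\item For $r\ge2$, the Stokes problem on a layer, with zero boundary values and a prescribed divergence of mean zero in $H^{r-1}$, has a bounded solution operator $\mathcal B$ into $H^r$.
\end{itemize}

\begin{lemma}\label{label}
Let $m\ge0$ be an integer. A state with small $d_{s+m}$ has a labeling with $\norm\xi_{s+m+2}+\norm u_{s+m}\ls d_{s+m}$. Conversely, a small pair $(\xi,u)$ labels a state with $d_s\ls\norm\xi_{s+2}+\norm u_s$.
\end{lemma}

\begin{proof}
The converse follows from the composition rules, since $\eta\circ(X_1,X_2)=\xi_3$ on $\Sigma$. The first claim is a perturbative form of the construction of Dacorogna and Moser \cite{DM}. Extend $\eta$ to obtain a vertical map $\Theta:\Omega_\pm\to\Omega_\pm(\eta)$ with $\norm{\Theta-\mathrm{id}}_{s+m+2}\ls d_{s+m}$. Then $\varrho=(\tilde\rho\circ\Theta)\det\nabla\Theta$ has the masses $M_\pm$, and $\norm{\varrho-\rb}_{s+m+1}\ls d_{s+m}$.

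For small $h\in B^{s+m+1}$ with mean zero on each layer, $\Psi=\mathrm{id}+\rb^{-1}\mathcal Bh$ is a diffeomorphism of each layer that fixes its boundary. The smooth map $h\mapsto\rb(\Psi_3)\det\nabla\Psi-\rb$ preserves mean zero, and its derivative at $0$ is the identity. So we can solve $\rb(\Psi_3)\det\nabla\Psi=\varrho$. Take $X=\Theta\circ\Psi^{-1}$ and $u=\tilde u\circ X$.
\end{proof}

\begin{lemma}\label{lame}
Define $y=\mathcal R(f,G,h)$ by $\fa(y,w)=\int_\Omega(f\cdot w+G:\nabla w)+\int_\Sigma h\cdot w$ for $w\in V$, extended by continuity. Then $\mathcal R$ maps into $V_{s+2}$ and $V_s$, respectively, with
\[
\norm y_{s+2}\ls\norm f_s+\norm G_{s+1}+\norm h_{s+1/2},\qquad \norm y_s\ls\norm f_{L^2}+\norm G_{s-1}+\norm h_{s-3/2}.
\]
If $v(0)\in V_s$ and $F\in L^1(0,T;V_s)$, then the solution of $\dt v+\bA v=F$ satisfies
\[
\sup_{[0,T]}\norm v_s+\int_0^T\big(\norm{\dt v}_s+\norm v_{s+2}\big)\ls\norm{v(0)}_s+\int_0^T\norm F_s .
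\]
\end{lemma}

\begin{proof}
The first bound follows from the Lam\'e estimate by integration by parts and interpolation.

For $|\alpha-1|<\frac12$, let $H_*^\alpha$ consist of the fields in $H^\alpha(\Omega_\pm)$ that do not jump and vanish on $\Sigma_b$. We claim that $D(\bA^{\alpha/2})=H_*^\alpha$. For $\alpha\le1$ this is the usual description of $[L^2,V]_\alpha$. For $\alpha>1$, interpolation between $V$ and $D(\bA)\subset H^2(\Omega_\pm)$ gives one inclusion. For the other, $H^{\alpha-1}(\Omega_\pm)$ is dual to $H^{1-\alpha}(\Omega_\pm)$. So $y\in H_*^\alpha$ satisfies
\[
|\fa(y,w)|\ls\norm y_{H^\alpha}\norm w_{H^{2-\alpha}}\ls\norm y_{H^\alpha}\norm{\bA^{1-\alpha/2}w}_{L^2},
\]
which proves the claim. By the same duality, data in $L^2\times H^{\alpha-1}\times H^{\alpha-3/2}$ define a bounded functional on $H_*^{2-\alpha}=D(\bA^{1-\alpha/2})$. Hence $\mathcal R$ maps them to $H_*^\alpha$, and real interpolation gives the second bound.

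Real interpolation also gives $\norm v_s\asymp\sum_i2^{is}\norm{\mathbf 1_{[4^i,4^{i+1})}(\bA)v}_{L^2}$ on $V_s$. Therefore $\int_0^\infty\norm{\bA e^{-t\bA}v}_s\,dt\ls\norm v_s$. Duhamel's formula and $\norm v_{s+2}\ls\norm{\bA v}_s$ complete the proof.
\end{proof}

\subsection{Systems with three time scales}

\begin{lemma}\label{scales}
Let $S$ and $D=D_1\oplus D_2\oplus D_3$ be self-adjoint operators on a Hilbert space $H_1\oplus H_2\oplus H_3$. Suppose that $K^{-1}\le S\le K$ and $K^{-1}\lambda_i\le D_i\le K\lambda_i$, with $\lambda_i>0$. Then
\[
\int_0^\infty\norm{e^{-tDS}D}\,dt\le3K^5 .
\]
\end{lemma}

\begin{proof}
Let $G=S^{1/2}DS^{1/2}$, which is positive and invertible. Then $e^{-tDS}D=S^{-1/2}Ge^{-tG}S^{-1/2}$. Suppose that $\tau>0$ lies in none of the intervals $[K^{-2}\lambda_i,K^2\lambda_i]$. The form of $M=D-\tau S^{-1}$ is uniformly positive on the sum $H'$ of the $H_i$ with $\lambda_i>\tau$, and uniformly negative on the sum $H''$ of the others. For $x'\in H'$ and $x''\in H''$,
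\[
\operatorname{Re}\,(M(x'+x''),x'-x'')=(Mx',x')-(Mx'',x'').
\]
So the self-adjoint operator $M$ is bounded below in norm and hence invertible. The same is true of $G-\tau=S^{1/2}MS^{1/2}$. The spectrum of $G$ thus lies in the three intervals, and $\norm{Ge^{-tG}}\le\sum_iK^2\lambda_ie^{-t\lambda_i/K^2}$. Integrating gives the result.
\end{proof}

\end{document}
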